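\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.05in,letterpaper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\bA{\mathbb{A}}
\newcommand\bH{\mathbb{H}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\sP{\mathscr{P}}
\newcommand\ONE{\mathbf{1}}
\newcommand\llangle{\langle\!\langle}
\newcommand\rrangle{\rangle\!\rangle}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Un{U}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\real{Re}

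\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Chan's period identity for CM forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan used theta lifts to prove an identity between torus periods on two
quaternion algebras, in which two Hecke characters of a quadratic extension
exchange roles. We give a short proof for the same lifts. The two Weil
representations involved are compared on a Borel subgroup of
$\Un(1,1)\times\Un(1,1)$, so that no cocycle has to be evaluated, and the lifts
are identified by computing their Hecke eigenvalues. We also show that both
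sides can be made nonzero whenever one of the period functionals is nonzero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields, with quadratic character
$\epsilon$, and let $B$ be a quaternion algebra over $F$ containing $E$.
Waldspurger's formula \cite{W85} expresses the squared absolute value of the
torus period
\[
\sP(f,\chi')=\int_{\bA_F^\times E^\times\backslash\bA_E^\times}
f(\beta)\,\chi'(\beta)\,d\beta
\]
of a cusp form $f$ on $B_\bA^\times$ in terms of a central $L$-value. When this
value is nonzero, the period survives on exactly one $B$, which is determined
by the local root numbers \cite{T83,S93}.

Suppose that $\chi,\chi'$ are Hecke characters of $E$ with
\begin{equation}\label{e:central}
(\chi\chi')|_{\bA_F^\times}=\epsilon .
\end{equation}
Write $\pi_\chi$ for the automorphic induction of $\chi$ and $\pi_\chi^B$ for
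its Jacquet--Langlands transfer. The $\chi'$-period of $\pi_\chi$ and the
$\chi$-period of $\pi_{\chi'}$ are both governed by
$L(\frac12,\pi_\chi\times\pi_{\chi'})$, although in general they live on
different algebras. Chan \cite{Ch18} found an identity between these periods
that holds before absolute values are taken. The two algebras are
\[
B=E\oplus E\bj,\quad \bj^2=J,\qquad\text{and}\qquad
B'=E\oplus E\bj',\quad \bj'^2=-J .
\]
An element $\delta\in E^\times$ of trace zero makes $B$ a symplectic space, and
a Schwartz function $\varphi$ in its Weil representation gives theta lifts
$f_\varphi$ of $\chi$ to $B_\bA^\times$ and $f'_\varphi$ of $\chi'$ to
$B_\bA'^\times$. They are defined by \eqref{e:lift} below.

\begin{main}[\ref{t:lift}, \ref{t:identity}, \ref{c:nonzero}]
Let $\chi,\chi'$ satisfy \eqref{e:central}, and let $J\in F^\times$.
\begin{enumerate}[label=(\alph*)]
\item For every $\delta$ and $\varphi$ we have $f_\varphi\in\pi_\chi^B$,
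$f'_\varphi\in\pi_{\chi'}^{B'}$, and
\[
\sP(f_\varphi,\chi')=\sP(f'_\varphi,\chi).
\]
\item If $\sP(\,\cdot\,,\chi')$ is nonzero on $\pi_\chi^B$, then both sides are
nonzero for some $\delta$ and $\varphi$.
\end{enumerate}
\end{main}

Part (a) is the main theorem of \cite{Ch18} (Theorem 6.17 there), and our aim is
to simplify its proof. Part (b) shows that the identity has content whenever
it can. It also shows, without computing root numbers, that if $B$ carries
the first period then $B'$ carries the second.

The lifts, the seesaw and the final interchange of integrals are Chan's. Most
of her proof is spent on two preliminary steps, and these are what we replace.
The first is to compare two splittings of the metaplectic cover on a torus,
which she does by evaluating both on explicit Bruhat decompositions. After
doubling, however, both splittings are defined on a group
$\Un(1,1)\times\Un(1,1)$ containing the torus. Their ratio is a character, so it
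can be read off on a Borel subgroup, where both are given by their definition.
The second step is to identify the lifts, for which she computes Leray
invariants and Weil indices and applies a theorem of Rallis on local theta
lifts. A Hecke operator is a sum over upper triangular matrices, so the same
defining formula gives the eigenvalues directly. Apart from the basic theory of
the Heisenberg group and of automorphic forms on $\GL_2$, part (a) uses only
the existence of Kudla's splitting and the Jacquet--Langlands correspondence
with strong multiplicity one.

For (b) we must know that the lifts are not all zero. Like Chan, we use Rallis's
doubling method \cite{R84} and the Siegel--Weil formula for an anisotropic
space. Her argument also uses the regularized Siegel--Weil formula, the
conservation relation, the structure of degenerate principal series and the
doubling $\gamma$-factors; compare also \cite{IP18}. Here these are replaced by
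one Fourier coefficient and one Fourier transform on the line.

The tools have been used before. Splittings are defined by doubling, and shown
to be compatible with orthogonal sums, in \cite{HKS96}. Describing them through
characters of the Siegel parabolic is standard; see for instance \cite{SZ15}.
Torus periods of lifts from $\Un(1)$ are studied by reduction to rank one in
\cite{BFG24} and \cite{L24}. Our Hecke computation is an instance of Eichler's
commutation relation.

\subsection{Outline}
Sections \ref{s:def} and \ref{s:weil} fix notation and state the results quoted
in the proof of (a). Section \ref{s:pair} compares the Weil representations
attached to $B$ and $B'$. In Section \ref{s:theta} we prove (a) and check that
our lifts are those of \cite{Ch18}. Section \ref{s:nonzero}, which is not needed
for (a), proves (b).

\section{Definitions}\label{s:def}

Write $\bA=\bA_F$, $\Nm a=a\bar a$ and $|a|_E=|\Nm a|$, and let $E^1$ be the
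kernel of $\Nm$. We give the compact groups
\[
[E^\times]=\bA^\times E^\times\backslash\bA_E^\times,\qquad
[E^1]=E^1\backslash\bA_E^1
\]
their Tamagawa measures. Fix a nontrivial character $\psi$ of $F\backslash\bA$
and a Hecke character $\xi$ of $E$ with $\xi|_{\bA^\times}=\epsilon$. Thus
$\xi(\bar a)=\xi(a)^{-1}$. On $B=E\oplus E\bj$ we have the main involution $*$,
the reduced norm $\nu$ and the projection $\pr\colon B\to E$. The set of places
where $B$ ramifies is $\Sigma_B$, and $R$ denotes right translation.

We recall some facts from \cite{JL}. The representation $\pi_\chi$ has central
character $\chi|_{\bA^\times}\epsilon$. At an unramified place $v$ with
uniformizer $\varpi$, its Satake parameters are $\chi_v(\varpi,1)$ and
$\chi_v(1,\varpi)$ if $v$ splits in $E$, and have sum zero if $v$ is inert. It
is cuspidal unless $\chi$ is trivial on $\bA_E^1$. In that case
$\chi=\mu\circ\Nm$, and $\pi_\chi$ is a space of Eisenstein series isomorphic to
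the irreducible principal series $I(\mu,\mu\epsilon)\cong I(\mu\epsilon,\mu)$.
The transfer $\pi_\chi^B$ exists exactly when $\chi_v|_{E_v^1}\neq1$ for all
$v\in\Sigma_B$, and otherwise we put $\pi_\chi^B=0$. We say that a smooth
function lies in $\pi_\chi^B$ if its isotypic components under a maximal compact
subgroup do.

\begin{theorem}[Strong multiplicity one, \cite{JL,JS81}]\label{t:smo}
Let $\pi$ be an irreducible space of cusp forms on $B_\bA^\times$, where
cuspidality is an empty condition if $B$ is a division algebra. If
$\pi_v\cong\pi_{\chi,v}$ for almost all $v$, then $\pi_\chi$ is cuspidal and
$\pi=\pi_\chi^B$.
\end{theorem}

\section{Weil representations}\label{s:weil}

\subsection{The Heisenberg group}
The facts in this subsection are in \cite{W64}. Let $V$ be a symplectic space
over $F_v$, with its isometries acting on the right. Let $\cS(V)$ be the smooth
irreducible representation of its Heisenberg group with central character
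$\psi$. It carries operators $\rho(x)$, for $x\in V$, with
\[
\rho(x)\rho(y)=\psi(\tfrac12\llangle x,y\rrangle)\rho(x+y).
\]
Each isometry $g$ is \emph{implemented} by an operator $A$, unique up to a
scalar, in the sense that $A^{-1}\rho(x)A=\rho(xg)$. Hence two representations
of a group that implement the same action on $V$ differ by a character.
Orthogonal sums of spaces correspond to completed tensor products, and negating
the form corresponds to complex conjugation.

For each Lagrangian $Y$ there is a nonzero $\rho(Y)$-invariant continuous
functional $\ell_Y$, unique up to a scalar, and $\ell_Y\circ A$ is a multiple of
$\ell_{Yg}$. If $X$ is a complementary Lagrangian, the rule
$\varphi(x)=\ell_Y(\rho(x)\varphi)$ identifies $\cS(V)$ with the Schwartz space
of $X$. Suppose that $Yg=Y$ and $\ell_Y\circ A=\lambda\ell_Y$. Then
$A\varphi(x)=\lambda\ell_Y(\rho(xg)\varphi)$, that is,
\begin{equation}\label{e:model}
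A\varphi(x)=\lambda\,\psi(\tfrac12\llangle x',y'\rrangle)\,\varphi(x'),
\qquad\text{where }xg=x'+y'\in X\oplus Y.
\end{equation}

For $V$ over $F$, the adelic space $\cS(V_\bA)$ has a $\rho(V)$-invariant
continuous functional $\Theta$, again unique up to a scalar. In the model given
by any rational $X$ and $Y$, it is $\varphi\mapsto\sum_{x\in X}\varphi(x)$.

\subsection{Kudla's splitting}
We regard a nondegenerate skew-Hermitian space over $E$ or $E_v$ as a symplectic
space by $\llangle\,,\rrangle=\frac12\Tr\langle\,,\rangle$. An
\emph{$E$-Lagrangian} is a Lagrangian that is a free submodule over $E$ or
$E_v$. Its stabilizer in the unitary group is written $P_Y$.

\begin{theorem}[{Kudla \cite[Theorem 3.1]{K94}; see also \cite{GR91,HKS96}}]
\label{t:kudla}
Let $V$ be a skew-Hermitian space over $E_v$ with an $E$-Lagrangian $Y$. The
action of $\Un(V)$ is implemented by a smooth unitary representation $\omega_V$
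on $\cS(V)$ such that
\begin{equation}\label{e:kudla}
\ell_Y\circ\omega_V(p)=\xi(\det p|_Y)\,\bigl|\det p|_Y\bigr|_E^{-1/2}\,\ell_Y
\qquad(p\in P_Y).
\end{equation}
If $V$, $Y$ and a lattice $\Lambda\subset V$ are given over $E$, then for almost
all $v$ the stabilizer of $\Lambda_v$ acts trivially on the line fixed by
$\rho(\Lambda_v)$, so that $\omega_V$ is defined adelically.
\end{theorem}

At a split place, $\omega_V$ is simply the action of $\GL_{2n}(F_v)$ on
functions on $F_v^{2n}$, twisted by a character. We never use the values of
$\omega_V$ outside $P_Y$, thanks to the next lemma.

\begin{lemma}\label{l:rigid}
Let $V$ be a skew-Hermitian space over $E$ or $E_v$ with an $E$-Lagrangian $Y$.
\begin{enumerate}[label=(\alph*)]
\item A character of $\Un(V)$ is determined by its restriction to $P_Y$.
\item Locally, \eqref{e:kudla} determines $\omega_V$, and it holds for every
$E$-Lagrangian.
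\item Globally, $\Theta$ is invariant under the rational points of $\Un(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Un(V)$ is transitive on $E$-Lagrangians and is generated by the
stabilizers of two complementary ones. This gives (a), and hence the uniqueness
in (b). Composing \eqref{e:kudla} with $\omega_V(g)$ gives the same formula for
$Yg$. For rational $\gamma$ we have
$\Theta\circ\omega_V(\gamma)=\lambda(\gamma)\Theta$ for a character $\lambda$,
by the uniqueness of $\Theta$. By \eqref{e:model}, \eqref{e:kudla} and the
product formula, $\lambda$ is trivial on $P_Y$. So (c) follows from (a).
\end{proof}

\subsection{Doubling}
Let $W$ be any skew-Hermitian space, and let $W^-$ be $W$ with the form negated.
The diagonal $\Delta$ is an $E$-Lagrangian of $W^\square=W\oplus W^-$. As in
\cite{HKS96,Ch18}, define $\omega_W$ by
\begin{equation}\label{e:double}
\omega_W(g)\otimes1=\omega_{W^\square}(g,1)\qquad(g\in\Un(W)).
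\end{equation}
This makes sense because $A\otimes1$ implements $(g,1)$ whenever $A$ implements
$g$. If $W$ has an $E$-Lagrangian $Y$, then \eqref{e:kudla} for $Y\oplus Y$
shows that $\omega_W$ is the representation of Theorem \ref{t:kudla}. Globally,
the theta functional of $W^\square$ is
$\Theta^\square=\Theta\otimes\overline\Theta$, so $\Theta$ is invariant under
the rational points of $\Un(W)$.

\section{A pair of quaternion algebras and their splittings}\label{s:pair}

\subsection{The seesaw}
Let $\delta\in E^\times$ have trace zero. Let $W=W(B,\delta)$ be the left
$E$-space $B$ with the skew-Hermitian form
\[
\langle x,y\rangle=\delta\pr(xy^*)=\delta(x_1\bar y_1-Jx_2\bar y_2),
\qquad x=x_1+x_2\bj,\quad y=y_1+y_2\bj .
\]
The algebraic group
$\cG=\{(\alpha,b)\in E^\times\times B^\times:\Nm\alpha=\nu(b)\}$ acts on $W$ by
the isometries $x\mapsto\alpha^{-1}xb$.

\begin{definition}
For a local or adelic point $(\alpha,b)$ of $\cG$, put
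\[
\Omega(\alpha,b)=\xi(\alpha)\,\omega_W(x\mapsto\alpha^{-1}xb).
\]
Define $W'$, $\cG'$ and $\Omega'$ in the same way from $(B',-\delta)$.
\end{definition}

The functional $\Theta$ is invariant under $\Omega(\cG(F))$, and
$\Omega(z,z)=\epsilon(z)$ for $z\in\bA^\times$. Consider the map
\[
\sigma\colon W\to W',\qquad x_1+x_2\bj\mapsto\bar x_1-x_2\bj' .
\]
The element $\langle\sigma x,\sigma y\rangle'=-\delta(\bar x_1y_1+Jx_2\bar y_2)$
has the same trace as $\langle x,y\rangle$, so $\sigma$ is an isomorphism of
symplectic spaces. We use it to identify $\cS(W)$ with $\cS(W')$, and likewise
their theta functionals. For $\alpha,\beta\in E^\times$ we have
$\sigma(\alpha x\beta)=\bar\beta\sigma(x)\bar\alpha$, and therefore
\begin{equation}\label{e:swap}
\sigma(\alpha^{-1}x\beta)=\beta^{-1}\sigma(x)\alpha
\qquad\text{if }\Nm\alpha=\Nm\beta .
\end{equation}

\subsection{Compatibility of the splittings}

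\begin{proposition}\label{p:compat}
If $\alpha,\beta\in\bA_E^\times$ have the same norm, then
$\Omega(\alpha,\beta)=\Omega'(\beta,\alpha)$.
\end{proposition}

\begin{proof}
We work at one place. Write $W=W_1\oplus W_2$ with $W_1=E_v$ and $W_2=E_v\bj$.
Under $\sigma$, the space $W'$ is the same symplectic space, with the action of
$E_v$ conjugated on $W_1$ and unchanged on $W_2$. So
$\Un(W_1^\square)\times\Un(W_2^\square)$ is a subgroup of both $\Un(W^\square)$
and $\Un(W'^\square)$, and on this subgroup
$\omega_{W^\square}=\lambda\,\omega_{W'^\square}$ for a character $\lambda$.

Scalars and determinants will refer to the $E_v$-structure of $W$. Suppose that
$p_i\in\Un(W_i^\square)$ preserves the diagonal of $W_i^\square$ and acts on it
by $a_i$. Then it acts on the quotient by $\bar a_i^{-1}$. By \eqref{e:kudla},
\[
\lambda(p_1,p_2)=\frac{\xi(a_1a_2)}{\xi(\bar a_1a_2)}=\xi(\det p_1).
\]
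Lemma \ref{l:rigid}(a), applied to each factor, gives
$\lambda(g_1,g_2)=\xi(\det g_1)$ for all $g_1,g_2$.

By \eqref{e:swap}, the elements $(\alpha,\beta)\in\cG$ and
$(\beta,\alpha)\in\cG'$ induce the same isometry $g$. It preserves $W_2$ and
acts on $W_1$ by $\alpha^{-1}\beta$. Hence \eqref{e:double} gives
$\omega_W(g)=\xi(\alpha^{-1}\beta)\,\omega_{W'}(g)$, which is the assertion.
\end{proof}

\section{Global theta lifts}\label{s:theta}

Let $B_\bA^+=\{b\in B_\bA^\times:\nu(b)\in\Nm\bA_E^\times\}$, an open normal
subgroup of $B_\bA^\times$. For $\varphi\in\cS(W_\bA)$ and $b\in B_\bA^+$, choose
$\alpha$ with $\Nm\alpha=\nu(b)$ and put
\begin{equation}\label{e:lift}
f_\varphi(b)=\int_{[E^1]}\Theta\bigl(\Omega(t\alpha,b)\varphi\bigr)\,
\chi(t\alpha)\,dt .
\end{equation}
This does not depend on $\alpha$. By Hasse's norm theorem, every element of
$B^\times\cap B_\bA^+$ comes from $\cG(F)$, so $f_\varphi$ is left invariant
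under this group. Extend $f_\varphi$ to $B^\times B_\bA^+$ by left
$B^\times$-invariance, and then to $B_\bA^\times$ by zero. Define $f'_\varphi$
on $B_\bA'^\times$ in the same way from $\Omega'$ and $\chi'$.

The function $f_\varphi$ is smooth and of uniform moderate growth, as the theta
kernel is. By definition,
\begin{equation}\label{e:equiv}
R(b)f_\varphi=\chi(\alpha)f_{\Omega(\alpha,b)\varphi}
\qquad\text{for }(\alpha,b)\in\cG(\bA).
\end{equation}
In particular $f_\varphi$ has the central character of $\pi_\chi$. Most of this
section is devoted to the following statement, which applies equally to
$f'_\varphi$.

\begin{theorem}\label{t:lift}
For every $B$, $\delta$, $\chi$ and $\varphi$, we have $f_\varphi\in\pi_\chi^B$.
\end{theorem}

Multiplying $\chi$ by $|\cdot|_E^s$ multiplies both $f_\varphi$ and $\pi_\chi^B$
by $|\nu|^s$. So we may take $\chi$ unitary in proving this theorem and Theorem
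\ref{t:nonzero}.

\subsection{The split model}
Let $k$ be $F$ or $F_v$, and suppose that $B_k=M_2(k)$. The space of column
vectors is a free $E_k$-module of rank one. Choosing a generator identifies
$W_k$ with the space $E_k^2$ of row vectors, on which $(\alpha,b)$ acts by
$w\mapsto\alpha^{-1}wb$. The form is skew-Hermitian and $\SL_2(k)$-invariant, so
in these coordinates it is $2c(x_1\bar y_2-x_2\bar y_1)$ with $c\in k^\times$.
Take $X=E_k\oplus0$ and $Y=0\oplus E_k$. If $ad=\Nm\alpha$, then
$(\alpha,\mat an0d)$ acts on $Y$ by $\alpha^{-1}d$. So \eqref{e:model} and
\eqref{e:kudla} give, locally or adelically,
\begin{equation}\label{e:borel}
\Omega\bigl(\alpha,\mat an0d\bigr)\varphi(x)
=\epsilon(d)\,|a/d|^{1/2}\,\psi\bigl(cnd^{-1}\Nm x\bigr)\,
\varphi(a\alpha^{-1}x).
\end{equation}

\subsection{Hecke eigenvalues}
At a finite place $v\notin\Sigma_B$, with ring of integers $\cO$, uniformizer
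$\varpi$ and residue cardinality $q$, we have the Hecke operators
\[
T_m=\sum_{(a,d)}\ \sum_{n\in\cO/a\cO}R\mat an0d,
\qquad(a,d)=(\varpi^i,\varpi^{m-i}),\quad0\le i\le m .
\]
They act on $\GL_2(\cO)$-invariant functions and satisfy
$T_1^2=T_2+qR(\varpi)$.

\begin{lemma}\label{l:hecke}
For almost all $v$, the function $f=f_\varphi$ is $\GL_2(\cO)$-invariant, and
\[
T_1f=q^{1/2}\bigl(\chi_v(\varpi,1)+\chi_v(1,\varpi)\bigr)f
\ \text{ if $v$ splits},\qquad T_1^2f=0\ \text{ if $v$ is inert}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\cO_E\oplus\cO_E\bj$ and $L=\cO_{E_v}$. For almost all $v$, the data
$E,\psi,\xi,\chi$ are unramified, $q$ is odd, $\Lambda_v\cong M_2(\cO)$ is
self-dual, and $\varphi=\varphi^v\otimes\varphi_v$ with $\varphi_v$ fixed by
$\rho(\Lambda_v)$ and by $\cG(\cO)$. Units are norms of units, so $f$ is
$\GL_2(\cO)$-invariant by \eqref{e:equiv}. Form the split model with an
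$L$-generator of $\cO^2$. Then $\Lambda_v=L^2$, the constant $c$ is a unit, and
we may take $\varphi_v=\ONE_L$.

Suppose that $\Nm\alpha=\varpi^m$. Summing \eqref{e:borel} over $n$, by
orthogonality of characters, and using \eqref{e:equiv}, we get
\[
T_mf=q^{m/2}\chi_v(\alpha)f_{\varphi^v\otimes\phi},\qquad
\phi=\sum_{(a,d)}\epsilon_v(d)\,\ONE_{\{x\in a^{-1}\alpha L\,:\,\Nm x\in d\cO\}} .
\]

If $v$ splits, take $m=1$ and $\alpha=(\varpi,1)$, and let
$t=(\varpi,\varpi^{-1})\in E_v^1$. The two sets are $L\cup tL$ and $L\cap tL$.
Hence $\phi=\ONE_L+\ONE_{tL}=\varphi_v+\Omega(t,1)\varphi_v$, and
\eqref{e:equiv} gives $T_1f=q^{1/2}\chi_v(\alpha)(1+\chi_v(t)^{-1})f$, as
required.

If $v$ is inert, take $m=2$ and $\alpha=\varpi$. Then
$\phi=\ONE_L-\ONE_{\varpi L}+\ONE_{\varpi L}=\varphi_v$. Hence
$T_2f=q\chi_v(\varpi)f=-qR(\varpi)f$, and so $T_1^2f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lift}}
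Let $f$ be any cusp form that has the central character of $\pi_\chi$ and
satisfies the conclusion of Lemma \ref{l:hecke}. If $f$ has a nonzero projection
to an irreducible constituent $\pi$ of the cuspidal spectrum, then $\pi_v$ has
the Satake parameters of $\pi_{\chi,v}$ for almost all $v$. By Theorem
\ref{t:smo},
\begin{equation}\label{e:cusp}
f\in\pi_\chi^B,\qquad\text{and $f=0$ if $\pi_\chi$ is not cuspidal.}
\end{equation}
This proves the theorem when $B$ is a division algebra.

Let $B=M_2(F)$. By \eqref{e:borel},
\begin{equation}\label{e:fourier}
f_\varphi\mat1n01=\int_{[E^1]}\sum_{x\in E}\psi(cn\Nm x)\,
\varphi(t^{-1}x)\,\chi(t)\,dt .
\end{equation}
Together with \eqref{e:equiv}, this shows that the constant term $f^0$ of
$f_\varphi$ satisfies
\begin{equation}\label{e:constant}
f^0(b)=\chi(\alpha)\cdot\Omega(\alpha,b)\varphi(0)\cdot\int_{[E^1]}\chi(t)\,dt
\qquad\text{for }(\alpha,b)\in\cG(\bA).
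\end{equation}
This determines $f^0$, which is left invariant under rational diagonal matrices
and is supported on their product with $B_\bA^+$. If $\chi$ is nontrivial on
$\bA_E^1$, then $f^0=0$ and \eqref{e:cusp} applies.

There remains the Eisenstein case $\chi=\mu\circ\Nm$. By \eqref{e:borel} and
\eqref{e:constant}, $f^0$ transforms on the left by
$\mu(ad)\epsilon(d)|a/d|^{1/2}$ under the matrices $\mat an0d$ with
$\epsilon(ad)=1$. These form a subgroup of index two in the adelic Borel
subgroup, so $f^0\in I(\mu,\mu\epsilon)\oplus I(\mu\epsilon,\mu)$. By
\eqref{e:cusp}, the constant term is injective on the module generated by the
isotypic components of $f_\varphi$. That module is therefore a sum of copies of
$\pi_\chi$. Finally, $\pi_\chi$ embeds only once in the space of automorphic
forms. Indeed, by uniqueness of Whittaker models, some nontrivial linear
combination of any two embeddings has an image consisting of forms equal to
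their constant terms. Such forms are $\SL_2(\bA)$-invariant, so this combination
is zero. \qed

\subsection{The period identity}

\begin{theorem}\label{t:identity}
If $\chi,\chi'$ satisfy \eqref{e:central}, then
$\sP(f_\varphi,\chi')=\sP(f'_\varphi,\chi)$ for every $\varphi\in\cS(W_\bA)$.
\end{theorem}

\begin{proof}
For $\alpha,\beta\in\bA_E^\times$ of equal norm, put
$k(\alpha,\beta)=\Theta(\Omega(\alpha,\beta)\varphi)\chi(\alpha)\chi'(\beta)$.
This function is continuous. It is invariant under rational points and, by
\eqref{e:central}, under the diagonal $\bA^\times$. By \eqref{e:lift} and
Proposition \ref{p:compat},
\[
\sP(f_\varphi,\chi')=\int_{[E^\times]}\int_{[E^1]}k(t\beta,\beta)\,dt\,d\beta,
\qquad
\sP(f'_\varphi,\chi)=\int_{[E^\times]}\int_{[E^1]}k(\alpha,t\alpha)\,dt\,d\alpha .
\]
The substitution $\beta=t^{-1}\alpha$, followed by $t\mapsto t^{-1}$, turns the
first integral into the second.
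\end{proof}

Theorems \ref{t:lift} and \ref{t:identity} prove part (a) of the Main Theorem.

\begin{remark}
We check that $f_\varphi$ and $f'_\varphi$ are the forms of
\cite[Theorem 6.17]{Ch18}. First, $\Omega$ does not depend on $\xi$. Any other
choice is $\xi(a)\eta(a/\bar a)$ for a character $\eta$ of $[E^1]$, and by Lemma
\ref{l:rigid}(b) this multiplies $\omega_W$ by $\eta\circ\det$. The map
$x\mapsto\alpha^{-1}xb$ has determinant $\bar\alpha/\alpha$, so the two changes
in $\Omega$ cancel.

Chan fixes $\bi\in E^\times$ of trace zero and defines her splittings by
\eqref{e:double}. For $\delta=-\bi$, her space $W_0$ is our $W$, so her
$\theta_\varphi(\chi\xi)$ is $f_\varphi$. Her second space $\Res V$ is the right
$E$-space $B$ with the form $\pr(x^*\bi y)=\langle\sigma x,\sigma y\rangle'$.
The algebra $B'$ acts on it through left multiplication by $E$ and
$\bj'\colon1\mapsto\bj\mapsto-J$. Under $\sigma$, an element $b'$ becomes right
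multiplication by $b'^*$, so her isometry $x\mapsto b'^{-1}x\beta$ becomes
$y\mapsto\beta^{-1}yb'$. Since $\sigma(x\beta)=\bar\beta\sigma(x)$, her
representation $\omega'_\psi$, formed with a character $\xi'$, is $\omega_{W'}$
formed with $\xi'^{-1}$. Thus
$\xi'(\beta)^{-1}\omega'_\psi(b',\beta)=\Omega'(\beta,b')$, and her
$\overline{\theta'_\varphi(\overline{\chi'\xi'^{-1}})}$, as a function on
$B_\bA'^\times$, is $f'_\varphi$.
\end{remark}

\section{Nonvanishing}\label{s:nonzero}

Fix $\bi\in E^\times$ of trace zero, and write $\delta=\kappa\bi$ with
$\kappa\in F^\times$.

\begin{theorem}\label{t:nonzero}
Suppose that $\pi_\chi^B\ne0$. There are signs, one for each real
$v\in\Sigma_B$, such that whenever $\kappa$ has these signs, some $f_\varphi$ is
nonzero. The lifts then generate $\pi_\chi^B$.
\end{theorem}

Suppose first that $B$ is split. The coefficient of $\psi(cn)$ in
\eqref{e:fourier} is $\int_{\bA_E^1}\varphi(t^{-1})\chi(t)\,dt$. This is nonzero
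for a nonnegative bump function $\varphi$ at $1$ with small support. For the
rest of the proof, $B$ is a division algebra.

\subsection{The Siegel--Weil formula}
Let $\bH=E^2$ with the Hermitian form $x_1\bar y_1-x_2\bar y_2$, and let
$G=\Un(\bH)$. Put $e_0=(1,1)$ and $e_1=(-1,1)$, and let $P\subset G$ be the
stabilizer of the line through $e_0$. Then $W^\square=\bH\otimes W$ and
$\Delta=e_0\otimes W$. Using the complement $e_1\otimes W$, we view vectors
$\Phi\in\cS(W^\square)$ as Schwartz functions on $B$. We normalize $\ell_\Delta$
so that $\ell_\Delta(\varphi\otimes\bar\varphi')$ is the inner product
$(\varphi,\varphi')$.

For $g\in G$ put $r(g)=\xi(\det g)^{-1}\omega_{W^\square}(g\otimes1)$. If
$e_0p=ae_0$, then $\xi(\det p)=\xi(a)^2$, so \eqref{e:kudla} gives
$\ell_\Delta\circ r(p)=|a|_E^{-1}\ell_\Delta$. By Lemma \ref{l:rigid}(a), $r$ is
therefore the usual Weil representation of $G$ for the dual pair
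$(G,\Un(W))$, with trivial splitting character. It commutes with the operators
$\Phi\mapsto\Phi^h=\Phi(\,\cdot\,h)$ for $h\in\Un(W)$. The formula
\[
\cF_\Phi(e_0g)=\ell_\Delta(r(g)\Phi)
\]
defines a function on the orbit of $e_0$, with
$\cF_\Phi(ae)=|a|_E^{-1}\cF_\Phi(e)$. For $t$ of norm one let
$g_t=\diag(t^{-1},1)$. By \eqref{e:double},
\begin{equation}\label{e:coefficient}
r(g_t)=\Omega(t,1)\otimes1,\qquad
\cF_{\varphi\otimes\bar\varphi'}(t^{-1},1)=(\Omega(t,1)\varphi,\varphi').
\end{equation}

Let $K=\prod_vK_v$ be a standard maximal compact subgroup of $G(\bA)$, and
define a height by $\|ae_0k\|=|a|_E$ for $k\in K$. Call $\Phi=\otimes_v\Phi_v$
\emph{standard} if its archimedean factors are polynomials times the Gaussian
attached to $K_v$. Such factors are dense in the local Schwartz spaces. The next
statement is the case of $\Un(1,1)$ and an anisotropic plane in \cite{I07}, which
follows the method of \cite{KR88}. We have shifted $s$ by $\frac12$.

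\begin{theorem}[Siegel--Weil formula]\label{t:sw}
For standard $\Phi$, the series
\[
\cE(g,s)=\sum_{\gamma\in P(F)\backslash G(F)}
\cF_\Phi(e_0\gamma g)\,\|e_0\gamma g\|^{-s}\qquad(\real s>0)
\]
continues holomorphically to $s=0$. With respect to the invariant probability
measure,
\[
\cE(g,0)=\int_{\Un(W)(F)\backslash\Un(W)(\bA)}\Theta^\square(r(g)\Phi^h)\,dh .
\]
\end{theorem}

\subsection{Local zeta integrals}
Put
\[
Z_v(s,\Phi_v)=\int_{E_v^1}\cF_{\Phi_v}(t^{-1},1)\,\|(t^{-1},1)\|^{-s}\,
\chi_v(t)\,dt .
\]
We have $|\cF_{\Phi_v}(e)|\le\|e\|^{-1}\max_{k\in K_v}|\ell_\Delta(r(k)\Phi_v)|$.
If $v$ is nonsplit, then $E_v^1$ is compact. If $v$ splits and $t=(y,y^{-1})$,
then $\|(t^{-1},1)\|$ is comparable to $\max(|y|,|y|^{-1})$, and equal to it for
almost all $v$. So on $\real s>-1$ the integral is holomorphic in $s$ and
continuous in $\Phi_v$.

\begin{lemma}\label{l:local}
Suppose that $\pi_\chi^B\ne0$. If $v$ is a real place in $\Sigma_B$, there is a
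sign such that $Z_v(0,\cdot\,)\ne0$ whenever $\kappa$ has that sign at $v$. At
every other place, $Z_v(0,\cdot\,)\neq0$ for all $\kappa$.
\end{lemma}

\begin{proof}
If $v\notin\Sigma_B$, then $\Omega(t,1)\varphi(x)=\varphi(t^{-1}x)$ by
\eqref{e:borel}. By \eqref{e:coefficient}, we can take
$\Phi_v=\varphi\otimes\bar\varphi$ with $\varphi$ a nonnegative bump function at
$1$ with small support.

Let $v\in\Sigma_B$. For $z\in E_v$ of trace zero, let $n(z)\in G$ fix $e_0$ and
send $e_1$ to $e_1+ze_0$. By \eqref{e:model}, $r(n(z))$ is multiplication by
$\psi(z\delta\nu(x))$. Since $e_0g_{-1}=e_1$, the functional
$\ell_\Delta\circ r(g_{-1})$ is translation invariant, so it is a nonzero
multiple of $\int_{B_v}$. As $e_0g_{-1}n(z)=(z-1,z+1)$, we get
\[
\cF_{\Phi_v}(z-1,z+1)=C\int_{B_v}\Phi_v(x)\,\psi(z\delta\nu(x))\,dx,
\qquad C\neq0 .
\]
Now $t=(z+1)/(z-1)$ parametrizes $E_v^1\smallsetminus\{1\}$, and in this
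coordinate $|z+1|_E^{-1}dz$ is a Haar measure. Also
$\cF_{\Phi_v}(t^{-1},1)=|z+1|_E\,\cF_{\Phi_v}(z-1,z+1)$. Putting $z=y/\bi$, we
obtain
\[
Z_v(0,\Phi_v)=C'\int_{F_v}u(y)\int_{B_v}\Phi_v(x)\,\psi(y\kappa\nu(x))\,dx\,dy,
\qquad u(y)=\chi_v\Bigl(\frac{y+\bi}{y-\bi}\Bigr),
\]
with $C'\neq0$. Up to $C'$, this is the value of the distribution $\hat u$ on
the pushforward of $\Phi_v$ along $\kappa\nu$. Since $\nu$ is a submersion on
$B_v^\times$, every test function on the open set $\kappa\nu(B_v^\times)$ is
such a pushforward.

The function $u$ is bounded, and it is not constant because
$\chi_v|_{E_v^1}\neq1$. So the support of $\hat u$ contains a point $y_0\ne0$,
and $Z_v(0,\cdot\,)\neq0$ as soon as $y_0\in\kappa\nu(B_v^\times)$. If $v$ is
finite, this always holds, as $\nu(B_v^\times)=F_v^\times$. If $v$ is real, it
holds when $\kappa$ has the sign of $y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:nonzero}}
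Take the signs from Lemma \ref{l:local}, and suppose that every $f_\varphi$
vanishes. By \eqref{e:coefficient}, the continuous functional
\[
\Phi\mapsto\int_{[E^1]}\Theta^\square(r(g_t)\Phi)\,\chi(t)\,dt
\]
sends $\varphi\otimes\bar\varphi'$ to $f_\varphi(1)\overline{\Theta(\varphi')}$,
so it is zero. By Theorem \ref{t:sw}, the function
$Z(s)=\int_{[E^1]}\cE(g_t,s)\chi(t)\,dt$ vanishes at $s=0$ for every standard
$\Phi$.

The elements $g_\gamma$ with $\gamma\in E^1$ permute the isotropic lines of $\bH$
simply transitively. So for $\real s>0$ the integral unfolds to
$Z(s)=\prod_vZ_v(s,\Phi_v)$. Outside a large finite set $S$ of places, take
$\Phi_v=\varphi_v\otimes\bar\varphi_v$ with $\varphi_v=\ONE_L$, as in Lemma
\ref{l:hecke}. At inert $v\notin S$ we then have $Z_v=1$. At split $v\notin S$,
\eqref{e:coefficient} gives
\[
Z_v(s,\Phi_v)=\sum_{m\in\mathbb Z}q^{-|m|(1+s)}\chi_v(\varpi,\varpi^{-1})^m .
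\]
In both cases $Z_v=L_v(1+s,\tilde\chi)/\zeta_{F,v}(2+2s)$, where
$\tilde\chi(a)=\chi(a/\bar a)$. Hence
\[
Z(s)=\frac{L^S(1+s,\tilde\chi)}{\zeta_F^S(2+2s)}\prod_{v\in S}Z_v(s,\Phi_v).
\]
The unitary Hecke character $\tilde\chi$ is nontrivial at the places of
$\Sigma_B$, so $L^S(1,\tilde\chi)$ is finite and nonzero by Hecke's theorem. By
Lemma \ref{l:local} and density, there is a standard $\Phi$ with
$Z_v(0,\Phi_v)\ne0$ for all $v\in S$. Then $Z(0)\ne0$, a contradiction. \qed

\begin{remark}
The sign condition cannot be dropped, and \cite[Theorem 6.1]{Ch18} should be read
with it. At a real $v\in\Sigma_B$ the space $W_v$ is definite, and in the Fock
model the characters $t\mapsto t^k$ occurring in $\Omega(t,1)$ all have $k$ of
one sign. Part (a) of the Main Theorem holds for either sign.
\end{remark}

\subsection{Nonvanishing of the periods}

\begin{corollary}\label{c:nonzero}
Assume \eqref{e:central}. If $\sP(\,\cdot\,,\chi')$ is nonzero on $\pi_\chi^B$,
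then there are $\delta$ and $\varphi$ with
\[
\sP(f_\varphi,\chi')=\sP(f'_\varphi,\chi)\ne0 .
\]
In particular, $\sP(\,\cdot\,,\chi')$ is nonzero on $\pi_\chi^B$ if and only if
$\sP(\,\cdot\,,\chi)$ is nonzero on $\pi_{\chi'}^{B'}$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:nonzero} and weak approximation, there is a nonzero lift $f$
for some $\delta$. Since $\pi_\chi^B$ is irreducible, $\sP(R(g)f,\chi')\ne0$ for
some $g\in B_\bA^\times$. The support of $f$ lies in the group
$B^\times B_\bA^+$, which contains $\bA_E^\times$. So $g=\gamma h$ with
$\gamma\in B^\times$ and $h\in B_\bA^+$. By \eqref{e:equiv}, $R(h)f$ is a lift
$f_\varphi$ for $\delta$.

The map $x\mapsto x\gamma$ is an isometry from $W(B,\nu(\gamma)\delta)$ to
$W(B,\delta)$. It carries the action of $(\alpha,b)$ to that of
$(\alpha,\gamma^{-1}b\gamma)$, and it respects the Weil representations by Lemma
\ref{l:rigid}(b). So the function
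$b\mapsto f_\varphi(\gamma^{-1}b\gamma)=R(g)f(b)$ is a lift for
$\nu(\gamma)\delta$. Theorem \ref{t:identity} for this lift gives the first
assertion. The second follows from Theorem \ref{t:lift} and the symmetry between
$(B,\chi)$ and $(B',\chi')$.
\end{proof}

\end{document}
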